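\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dual}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\title[Stochastic obstacle problems with measurable obstacle and general noise]{Stochastic pseudomonotone obstacle problems with measurable obstacle and general noise: well-posedness \& the range of Lewy-Stampacchia's inequalities}
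\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the obstacle problem for stochastic evolution equations governed by a pseudomonotone Leray-Lions operator. The obstacle is only measurable, and the additive or multiplicative noise is unrelated to it. For filtrations with the martingale representation property, we prove that a solution exists if and only if the obstacle lies below some It\^o process of finite energy, and that the solution is then unique. The main step is an approximation of supersolutions from above by means of a backward stochastic $p$-Laplace equation. When the obstacle is itself an It\^o process, the filtration may be arbitrary, and the solution is continuous in $L^2$ and characterized by a pointwise Skorokhod condition. This answers the uniqueness question for nonlinear equations with additive noise reflected at zero. We also give a formula of Tanaka type for the reflection measure. Lewy-Stampacchia's inequalities hold for all source terms exactly when the obstacle is driven by the same noise as the equation, and the reflection measure is singular wherever the two noises differ.
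\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Functional spaces and stochastic framework}
Fix a bounded Lipschitz domain $D\subset\R^d$, a time $T>0$ and an exponent $\max(1,\frac{2d}{d+2})<p<\infty$. Put $Q_t=(0,t)\times D$, $H=L^2(D)$ and $V=W^{1,p}_0(D)$, normed by $\|\nabla v\|_{L^p}$. The injections $V\subset H\subset V'$ are compact, and $\langle\cdot,\cdot\rangle$ is the duality between $V'$ and $V$. We write $\|\cdot\|$ for the norm of $H$ or $L^2(D;\ell^2)$, and $\|\cdot\|_1$ for that of $L^1(D)$.

Let $(\Omega,\F,(\F_t),\PP)$ satisfy the usual conditions and carry a sequence $W=(\beta^j)$ of independent $(\F_t)$-Brownian motions. For $\Phi=(\Phi_j)$ with values in $L^2(D;\ell^2)$ we set $\int\Phi\,dW=\sum_j\int\Phi_j\,d\beta^j$. This covers the integrals of Hilbert-Schmidt operators against a $Q$-Wiener process. With $\Omega_T=\Omega\times(0,T)$, we use the following spaces of progressively measurable processes:
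\[
\HH=L^2(\Omega_T;H),\quad \LL=L^2(\Omega_T;L^2(D;\ell^2)),\quad \VV=L^p(\Omega_T;V)\cap\HH,\quad \VV'=L^{p'}(\Omega_T;V')+\HH .
\]
Their duality is $\dual{F}{v}=\E\int_0^T\langle F,v\rangle\,dt$. An element of $\VV'$ is non-negative if it is non-negative on the positive cone of $\VV$.

The class $\I$ of \emph{It\^o processes} consists of the $v\in\VV$ such that
\begin{equation}\label{ito}
v(t)=v(0)+\int_0^tF_v\,ds+\int_0^t\Gamma_v\,dW,\qquad v(0)\in L^2(\Omega,\F_0;H),\ F_v\in\VV',\ \Gamma_v\in\LL .
\end{equation}
If $v\in\VV$ satisfies \eqref{ito} for a.e.\ $(\omega,t)$, it has a version in $L^2(\Omega;C([0,T];H))$, for which It\^o's formula for $\|v\|^2$ holds; see \cite[Thm.~4.2.5]{LR} and, for $p<2$, \cite{GS}. We always take this version.

The larger class $\Sc$ consists of the adapted $H$-valued processes $z\in\VV$ with $\E\sup_t\|z(t)\|^2<\infty$ such that, a.s., for all $t\in[0,T]$ and in the sense of distributions on $D$,
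\begin{equation}\label{super}
z(t)=z(0-)+\int_0^tF\,ds+\int_0^t\Phi\,dW+\mu([0,t]\times\cdot\,).
\end{equation}
Here $z(0-)\in L^2(\Omega,\F_0;H)$, $F\in\VV'$, $\Phi\in\LL$, and $\mu$ is a non-negative random Radon measure on $[0,T]\times D$ with $\mu(\{T\}\times D)=0$. These four objects are part of the datum $z$, and we abbreviate \eqref{super} by $dz=F\,dt+\Phi\,dW+d\mu$. The paths of $z$ are weakly c\`adl\`ag in $H$ and weakly continuous at $T$. Moreover $\E\,\mu([0,T]\times K)<\infty$ for compact $K\subset D$. A family is \emph{bounded in energy} if $\|z\|_\VV+\E\|z(0-)\|^2+\E\sup_t\|z(t)\|^2$ is bounded on it.

\subsection{Obstacle problem and Lewy-Stampacchia's inequalities}
We look for a process $u$ and a random measure $\eta$ such that
\begin{equation}\label{P}
\begin{cases}
du-\Div a(u,\nabla u)\,dt=(f+b(u))\,dt+G(u)\,dW+d\eta &\text{in }Q_T,\\
u=0\text{ on }\partial D,\qquad u(0-)=u_0,\\
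u\ge\psi,\qquad\eta\ge0,\qquad \eta\text{ acts only where }u=\psi .
\end{cases}
\end{equation}
Suppose for a moment that $d\psi=Y\,dt+\Gamma\,dW$, and put
\begin{equation}\label{h}
h=f+b(\psi)+\Div a(\psi,\nabla\psi)-Y .
\end{equation}
One says that $h$ is in the \emph{order dual} if $h=h^+-h^-$ with non-negative $h^\pm\in\VV'$. Lewy-Stampacchia's inequalities then read
\begin{equation}\label{LS}
0\le\eta\le h^- .
\end{equation}
They place $\eta$ in $\VV'$, so that $u$ is an It\^o process and the last condition in \eqref{P} means $\dual{\eta}{u-\psi}=0$. In general $\eta$ may be singular and $u$ may jump, and that condition has to be given another meaning.

\subsection{State of the art}
Reflected equations with a linear leading operator were solved in one space dimension in \cite{HP,NP}. For space-time white noise, Zambotti \cite{Z} described the reflection measure as a renormalized local time. In any dimension, Matoussi and Stoica \cite{MS} and Denis, Matoussi and Zhang \cite{DMZ} proved well-posedness by linear potential theory, for continuous and quasi-continuous obstacles respectively. They allow the noise to depend on $\nabla u$, which we do not.

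For nonlinear operators, well-posedness and \eqref{LS} are due to Tahraoui and Vallet \cite{TV} in the T-monotone case and to Sapountzoglou, Tahraoui, Vallet and Zimmermann \cite{STVZ1} in the pseudomonotone case. The latter paper is our starting point. Both assume that $\psi$ is an It\^o process, that $\Gamma=G(\psi)$, and that $h$ is in the order dual. This excludes even the obstacle $\psi=0$ with additive noise. For that problem, existence was proved in \cite{STVZ2}, for strictly monotone $a$ and noise that is smooth in space. Sapountzoglou \cite{S} obtained uniqueness when the reflection measures lie in $L^{p'}(0,T;V')$, or when the difference of the two solutions is continuous in $(t,x)$. The general case is left open there, for lack of an It\^o formula. Entropy and kinetic theories exist for equations of porous medium and Dean-Kawasaki type \cite{DL,LT,LZ}. For deterministic doubly nonlinear equations, Liu \cite{Liu} proves uniqueness for fluxes $a(\nabla u)$ and continuous obstacles independent of time.

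Measurable obstacles are delicate even without noise. The weak variational inequality of Mignot and Puel \cite{MP} may have many solutions; see Lindqvist and Parviainen \cite{LP} for the $p$-Laplacian. Pierre \cite{P1} found a minimality condition that restores uniqueness for linear operators, and Klimsiak \cite{K} extended it to semilinear equations. We know of no such result for Leray-Lions operators, even when $G=0$.

\subsection{Our aim}
We remove the three hypotheses on the obstacle made in \cite{STVZ1}, and we determine when \eqref{P} is solvable and when \eqref{LS} holds. No capacity is used. The minimality condition is a \emph{one-sided} variational inequality, in the spirit of entropy formulations, tested against all It\^o processes above $\psi$. Uniqueness follows once we show that there are enough such processes (Proposition~\ref{approx}).

Several tools are borrowed. Majorizing a potential by the solution of a backward equation goes back to Pierre \cite{P2}, and to \cite{DPP,PPP} for $p\neq2$. What we add is a stochastic version in which the majorants converge, together with their martingale parts. We also use spatial mollification in It\^o's formula as in Krylov \cite{Kr}, the functions of Yamada and Watanabe \cite{YW}, and the truncation method of Boccardo and Murat \cite{BM}. Penalization and $L^1$-comparison are used as in \cite{STVZ1,STVZ2}.

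\subsection{Assumptions and notations}
We always assume H$_1$--H$_4$.
\begin{itemize}
\item[H$_1$:] $u_0\in L^2(\Omega,\F_0;H)$ and $f\in\VV'$.
\item[H$_2$:] $a:D\times\R\times\R^d\to\R^d$ is a Carath\'eodory function. There are $\alpha,C>0$, $0\le q<p$, $l_0\in L^1(D)$ and $l\in L^{p'}(D)$ such that, for a.e.\ $x$ and all $\lambda,\lambda',\xi,\xi'$,
\begin{align*}
&(a(x,\lambda,\xi)-a(x,\lambda,\xi'))\cdot(\xi-\xi')\ge0, \qquad a(x,\lambda,\xi)\cdot\xi\ge\alpha|\xi|^p-C|\lambda|^q-l_0(x),\\
&|a(x,\lambda,\xi)|\le l(x)+C|\lambda|^{p-1}+C|\xi|^{p-1},\\
&|a(x,\lambda,\xi)-a(x,\lambda',\xi)|\le(C|\xi|^{p-1}+l(x))\,|\lambda-\lambda'| .
\end{align*}
\item[H$_3$:] $b:\Omega_T\times D\times\R\to\R$ and $G:\Omega_T\times D\times\R\to\ell^2$ are progressively measurable and $L$-Lipschitz in the last variable, with $b(0)\in\HH$ and $G(0)\in\LL$.
\item[H$_4$:] $\psi:\Omega_T\times D\to[-\infty,+\infty]$ is progressively measurable.
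\end{itemize}
In addition we use \emph{one} of the following two assumptions.
\begin{itemize}
\item[H$_5$:] Every square integrable real martingale is its initial value plus a stochastic integral with respect to $W$. This holds if $(\F_t)$ is generated by $\F_0$ and $W$.
\item[H$_6$:] $\psi\in\I$, with $d\psi=Y\,dt+\Gamma\,dW$, and $u_0\ge\psi(0)$.
\end{itemize}
The class of operators in H$_2$ is that of \cite{STVZ1}. We omit the variables $(\omega,t,x)$ and set
\[
Av=-\Div a(v,\nabla v),\qquad \A v=Av-b(v)-f .
\]
By H$_2$ and the inequalities of Young and Poincar\'e, there is $c>0$ such that, for $v,v'\in V$,
\begin{equation}\label{coer}
\langle Av,v-v'\rangle\ge c\|v\|_V^p-C(1+\|v'\|_V^p),\qquad \|Av\|_{V'}\le C(1+\|v\|_V^{p-1}).
\end{equation}
By the \emph{energy estimate} we mean the usual combination of It\^o's formula for $\|\cdot\|^2$, \eqref{coer}, the Burkholder-Davis-Gundy inequality and Gronwall's lemma.

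\subsection{Notion of solution}
Let $\Cc$ be the set of convex $S\in C^2(\R)$ that vanish on $(-\infty,0]$ and have bounded second derivative.

\begin{definition}\label{def}
A pair $(u,\eta)$ is a \emph{supersolution} of \eqref{P} if $u\in\Sc$, $u\ge\psi$ a.e.\ in $\Omega\times Q_T$, and
\[
du+\A u\,dt=G(u)\,dW+d\eta,\qquad u(0-)=u_0 .
\]
It is a \emph{solution} if moreover, for every $v\in\I$ with $v\ge\psi$ a.e.\ and every $S\in\Cc$,
\begin{equation}\label{VI}
\begin{aligned}
\E\int_DS(u(T)-v(T))&+\dual{\A u+F_v}{S'(u-v)}\\
&\le\E\int_DS(u_0-v(0))+\frac12\E\int_{Q_T}S''(u-v)\,|G(u)-\Gamma_v|^2 .
\end{aligned}
\end{equation}
\end{definition}

\begin{remark}
Formally, \eqref{VI} says that $\int S'(u-v)\,d\eta=0$, that is, $\eta$ does not charge $\{u>v\}$. It is essential that $S$ vanishes on $(-\infty,0]$. For the scalar model $du=d\eta$, $u_0=0$, $\psi=1_{\{t>1\}}$, the classical choice $S(r)=r^2$ accepts $u=c\psi$ for all $c\in[1,2]$, whereas \eqref{VI} forces $c=1$.
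\end{remark}

\subsection{Main results and outline}

\begin{theorem}[Measurable obstacles]\label{T1}
Under H$_1$--H$_5$ the following are equivalent:
\begin{itemize}
\item[(a)] there is $\Psi\in\I$ with $\psi\le\Psi$ a.e.;
\item[(b)] Problem \eqref{P} has a supersolution;
\item[(c)] Problem \eqref{P} has a solution.
\end{itemize}
In this case the solution $(u,\eta)$ is unique. The process $u$ is the least supersolution, and it is the increasing limit of the solutions of the penalized equations \eqref{pen}.
\end{theorem}

Condition (a) does not involve $a$, $b$, $G$, $f$ or $u_0$. It holds, for instance, if $\psi$ is bounded above and non-positive outside a fixed compact subset of $D$. No compatibility between $u_0$ and $\psi$ is needed, since $\eta$ may charge $\{0\}\times D$.

For regular obstacles, \eqref{VI} reduces to a pointwise condition. Let $m_\eps w(t,x)$ be the mean of $w(t,\cdot)$ over the ball $B(x,\eps)$.

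\begin{theorem}[It\^o obstacles]\label{T2}
Under H$_1$--H$_4$ and H$_6$, Problem \eqref{P} has a unique solution, and $u\in L^2(\Omega;C([0,T];H))$ with $u(0)=u_0$. For a supersolution $(u,\eta)$ and $w=u-\psi$, the following are equivalent:
\begin{itemize}
\item[(a)] $(u,\eta)$ is a solution;
\item[(b)] $\frac12\E\|w(T)\|^2+\dual{\A u+Y}{w}\le\frac12\E\|u_0-\psi(0)\|^2+\frac12\|G(u)-\Gamma\|_\LL^2$;
\item[(c)] for every compact $K\subset D$, $m_\eps w\to0$ as $\eps\to0$ in $\PP(d\omega)\,\eta(dt,dx)$-measure on $\Omega\times[0,T]\times K$;
\item[(d)] $u$ is the least supersolution.
\end{itemize}
\end{theorem}

Condition (c) is the Skorokhod condition $\int(u-\psi)\,d\eta=0$, with the representative of $u-\psi$ given by spatial means. For $\psi=0$, the solution of \cite{STVZ2} is constructed by the same penalization, so it is the one above. With the representative fixed in this way, Theorem~\ref{T2} answers the uniqueness question of \cite{S}.

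\begin{theorem}[Contraction]\label{T3}
In the setting of Theorem~\ref{T1} or \ref{T2}, let $(u^i,\eta^i)$ be the solutions with data $(u_0^i,f^i)$, $i=1,2$, and the same $a,b,G,\psi$. If $f^1\le f^2+\gamma$ with $0\le\gamma\in\HH$, then for all $t\in[0,T]$
\[
\E\|(u^1-u^2)^+(t)\|_1+\E\,(\eta^2-\eta^1)^+([0,t]\times D)\le e^{Lt}\Big(\E\|(u_0^1-u_0^2)^+\|_1+\E\int_{Q_t}\gamma\Big).
\]
\end{theorem}

For the last result, fix a non-increasing $\theta\in C^1(\R)$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put $\theta_\delta=\theta(\cdot/\delta)$, so that $|\theta_\delta'|$ is a probability density on $(0,\delta)$. For $w=u-\psi$ and $0\le\phi\in C_c^\infty(D)$, define the non-negative quantities
\[
\Lambda^\delta_t=\int_{Q_t}\phi\,|\theta_\delta'(w)|\,|G(u)-\Gamma|^2,\qquad
\mathcal E^\delta_t=\int_{Q_t}\phi\,|\theta'_\delta(w)|\,(a(u,\nabla u)-a(u,\nabla\psi))\cdot\nabla w .
\]
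The first is an approximate local time of $u$ on the obstacle.

\begin{theorem}[Lewy-Stampacchia's inequalities]\label{T4}
Assume H$_1$--H$_4$ and H$_6$. Let $(u,\eta)$ be the solution, let $h$ be given by \eqref{h}, and put $\Sigma_0=G(\psi)-\Gamma$.
\begin{itemize}
\item[(i)] For every $t$, in $L^1(\Omega)$,
\begin{equation}\label{tanaka}
\int_{[0,t]\times D}\phi\,d\eta=\lim_{\delta\to0}\Big(\frac12\Lambda^\delta_t-\mathcal E^\delta_t-\int_0^t\langle h,\phi\,\theta_\delta(w)\rangle\,dr\Big).
\end{equation}
If $h$ is in the order dual and $s<t$, then a.s.
\begin{equation}\label{LSgen}
0\le\int_{(s,t]\times D}\phi\,d\eta\le\int_s^t\langle h^-,\phi\rangle\,dr+\frac12\limsup_{\delta\to0}(\Lambda^\delta_t-\Lambda_s^\delta).
\end{equation}
\item[(ii)] $\Sigma_0=0$ a.e.\ on $\{u=\psi\}$, and the restriction of $\eta$ to $\{\Sigma_0\ne0\}$ is a.s.\ singular with respect to Lebesgue measure.
\item[(iii)] If $\Sigma_0=0$ a.e., then \eqref{LS} holds whenever $h$ is in the order dual. Otherwise \eqref{LS} fails for the source $f$ that makes $h\equiv-N$, for every large constant $N$.
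\end{itemize}
\end{theorem}

The first half of (iii), together with Theorem~\ref{T2}, contains the main theorem of \cite{STVZ1}. The second half shows that the hypothesis $\Gamma=G(\psi)$ made there is necessary. We do not claim that the last term of \eqref{LSgen} is always finite.

Section~\ref{S2} contains the basic tools and solves the penalized equation. Section~\ref{S3} constructs the least supersolution and shows that it is a solution. Theorems~\ref{T2} and \ref{T4} are proved in Section~\ref{S4}, and Theorem~\ref{T1} in Section~\ref{S5}.

\section{Penalization \& existence of approximate solutions}\label{S2}

\subsection{It\^o's formula in the presence of measures}
Let $\rho$ be a radial mollifier that is positive exactly on the open unit ball. Choose $\chi_\eps\in C_c^\infty(D;[0,1])$ with $|\nabla\chi_\eps|\le C/\eps$, equal to $0$ within distance $2\eps$ of $\partial D$ and to $1$ beyond distance $4\eps$. Put
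\[
J_\eps w=\rho_\eps*(\chi_\eps w),\qquad J_\eps^*w=\chi_\eps\,(\rho_\eps*w).
\]
These operators preserve positivity. Hardy's inequality $\|w/\operatorname{dist}(\cdot,\partial D)\|_{L^p}\le C\|w\|_V$ shows that $J_\eps$, $J_\eps^*$ and multiplication by $\chi_\eps$ are uniformly bounded on $V$ and converge strongly to the identity there. The same holds on $H$ and, by duality and density, on $V'$. Hence it holds on $\VV$, $\VV'$ and $\LL$.

Let $w=z_1-z_2$ with $z_i\in\Sc$, and write $dw=F\,dt+\Phi\,dW+d\mu_1-d\mu_2$. Let $S\in C^2(\R)$ have bounded second derivative. Assume either $0\le\phi\in C_c^\infty(D)$, or $\phi\equiv1$ and $S'(0)=0$. Then $\phi S'(w)\in\VV$, and we define the defect in It\^o's formula by
\begin{align*}
R_t(S,\phi;w)={}&\int_D\phi\,\big(S(w(t))-S(w(0-))\big)-\int_0^t\langle F,\phi S'(w)\rangle\,ds\\
&-\frac12\int_{Q_t}\phi S''(w)|\Phi|^2-\int_0^t(\phi S'(w),\Phi\,dW).
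\end{align*}
The last term is a martingale, because $\E\sup_t\|w(t)\|^2<\infty$. We write $R_t(S;w)$ when $\phi\equiv1$. With this notation, \eqref{VI} reads $\E R_T(S;u-v)\le0$.

\begin{lemma}\label{Lito}
For every $t\in[0,T]$, in $L^1(\Omega)$,
\begin{equation}\label{R}
R_t(S,\phi;w)=\lim_{\eps\to0}\int_{[0,t]\times D}\Pi_\eps\,d(\mu_1-\mu_2),
\end{equation}
where
\[
\Pi_\eps(s,\cdot)=J_\eps^*\Big[\phi\int_0^1S'\big(\sigma J_\eps w(s)+(1-\sigma)J_\eps w(s-)\big)\,d\sigma\Big].
\]
Consequently, a.s.:
\begin{itemize}
\item[(i)] If $S'\ge0$ and $\mu_2=0$, then $0\le R_s\le R_t$ for $s\le t$. If in addition $S\in\Cc$, then $R_t(S,\phi;w)\le\|\phi\|_\infty R_t(S;w)$.
\item[(ii)] If $S'\ge0$ and $\mu_1=0$, then $R_t\le0$.
\item[(iii)] If $|S'|\le\delta$ and $\phi\in C_c^\infty(D)$, then $|R_t|\le\delta\int\phi\,d(\mu_1+\mu_2)$.
\end{itemize}
\end{lemma}

\begin{proof}
For fixed $x$, the process $X=J_\eps w(\cdot,x)$ is a real semimartingale. It is the sum of a continuous It\^o process and of the finite variation process
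\[
K(t)=\int_{[0,t]\times D}\rho_\eps(x-y)\chi_\eps(y)\,(\mu_1-\mu_2)(ds,dy).
\]
In It\^o's formula for $S(X)$, the continuous part and the jumps of $K$ together contribute
\[
\int_{[0,t]}\int_0^1S'(\sigma X(s)+(1-\sigma)X(s-))\,d\sigma\,dK(s).
\]
Multiply by $\phi(x)$, integrate over $D$, and use the ordinary and stochastic Fubini theorems. We find that the integral in \eqref{R} equals the expression $R_t$ computed with $J_\eps w$, $J_\eps F$, $J_\eps\Phi$ in place of $w$, $F$, $\Phi$.

Now let $\eps\to0$. We have $J_\eps w(t)\to w(t)$ in $L^2(\Omega;H)$, also for $t=0-$. Further, $J_\eps F\to F$ in $\VV'$, $J_\eps\Phi\to\Phi$ in $\LL$, and $J_\eps w\to w$ in $\VV$. Since $S''$ is bounded and continuous, $\phi S'(J_\eps w)\to\phi S'(w)$ in $\VV$. Hence the first term of $R_t$ converges in $L^1(\Omega)$, and the other three converge in $L^1(\Omega)$ uniformly in $t$. For the stochastic integral this follows from the Davis inequality and dominated convergence, with majorant $C(1+\sup_t\|w(t)\|)(\int_0^T\|\Phi\|^2)^{1/2}$.

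Assertions (i)--(iii) follow from the corresponding pointwise inequalities for $\Pi_\eps$. In (iii) we use that $J^*_\eps\phi\to\phi$ uniformly, with supports in a fixed compact set.
\end{proof}

\subsection{An $L^1$-estimate and the identification of weak limits}
For $0<\kappa<1$, choose $S_\kappa\in\Cc$ with $S_\kappa'=1$ on $[\kappa,\infty)$ and $rS_\kappa''(r)\le\kappa$ for all $r$. This is possible because $\int_0^\kappa dr/r=\infty$. Then $0\le S'_\kappa\le1$ and $r^+-\kappa\le S_\kappa(r)\le r^+$. For $z_1,z_2\in V$ and $w=z_1-z_2$, H$_2$ gives
\begin{equation}\label{Akappa}
\langle Az_1-Az_2,S_\kappa'(w)\rangle\ge\int_DS''_\kappa(w)\,(a(z_1,\nabla z_2)-a(z_2,\nabla z_2))\cdot\nabla w\ge-\kappa\int_D(C|\nabla z_2|^{p-1}+l)|\nabla w| .
\end{equation}

\begin{lemma}\label{L1}
Let $z_1,z_2\in\Sc$, $e\in\VV'$, $g\in\LL$, and suppose that $w=z_1-z_2$ satisfies
\[
dw+(\A z_1-\A z_2)\,dt=e\,dt+(G(z_1)-G(z_2)+g)\,dW+d\mu_1-d\mu_2 .
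\]
Then for all $t$, with $C$ depending on $z_1,z_2$ only through a bound on $\|z_i\|_\VV$,
\begin{align*}
\E\|w(t)^+\|_1\le{}&\E\|w(0-)^+\|_1+L\int_0^t\E\|w^+\|_1\,ds+\E\int_0^t\langle e,S_\kappa'(w)\rangle\,ds\\
&+\|S_\kappa''\|_\infty\|g\|_\LL^2+\E R_t(S_\kappa;w)+C\kappa .
\end{align*}
\end{lemma}

\begin{proof}
Take expectations in the definition of $R_t(S_\kappa;w)$. Then use \eqref{Akappa} together with the bounds $(b(z_1)-b(z_2))S'_\kappa(w)\le Lw^+$ and $S_\kappa''(w)|G(z_1)-G(z_2)|^2\le L^2\kappa^2$.
\end{proof}

Letting $\kappa\to0$ and applying Gronwall's lemma, we obtain the following \emph{comparison principle}. If $w(0-)\le0$, $g=0$, $e$ is a function that is non-positive on $\{w>0\}$, and $\E R_t(S_\kappa;w)\le0$ for all $\kappa$ and a.e.\ $t$, then $z_1\le z_2$ a.e. By the weak regularity of the paths, a.s.\ $z_1(t)\le z_2(t)$ for all $t$.

Let $T_\delta\in C^1(\R)$ be odd, with $0\le T_\delta'\le1$, equal to the identity on $[-\delta,\delta]$ and constant on $[2\delta,\infty)$. Let $\widehat T_\delta$ be its primitive vanishing at $0$. Thus $|T_\delta|\le2\delta$ and $0\le\widehat T_\delta(r)\le2\delta|r|$.

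\begin{lemma}\label{Lid}
Let $u_n\in\Sc$ be bounded in energy, with $du_n+Au_n\,dt=f_n\,dt+\Phi_n\,dW+d\mu_n$. Assume that $u_n\to u$ in measure on $\Omega\times Q_T$, that $(f_n)$ converges in $\VV'$, and that $(\Phi_n)$ converges in $\LL$. Then $a(u_n,\nabla u_n)\rightharpoonup a(u,\nabla u)$ in $L^{p'}(\Omega\times Q_T)^d$.
\end{lemma}

\begin{proof}
Put $a_n=a(u_n,\nabla u_n)$ and $w=u_n-u_m$, and fix $0\le\phi\in C_c^\infty(D)$. Testing the equation with $\phi$ gives $\E\int\phi\,d\mu_n\le C_\phi$. By Lemma~\ref{Lito}(iii) with $S=\widehat T_\delta$ and $\delta\le1$,
\[
\E\int_{Q_T}\phi\,T_\delta'(w)(a_n-a_m)\cdot\nabla w\le C_\phi\big(\delta+\|f_n-f_m\|_{\VV'}+\|\Phi_n-\Phi_m\|_\LL^2\big).
\]
Let $e_{nm}=(a_n-a(u_n,\nabla u_m))\cdot\nabla w\ge0$. By H$_2$,
\begin{equation}\label{enm}
|(a_n-a_m)\cdot\nabla w-e_{nm}|\le|w|\,(C|\nabla u_m|^{p-1}+l)\,|\nabla w| .
\end{equation}
Since $T'_\delta(w)|w|\le2\delta$, we get
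\[
\limsup_{n,m\to\infty}\E\int_{Q_T}\phi\,1_{\{|w|\le\delta\}}e_{nm}\le C_\phi\delta .
\]
As $w\to0$ in measure and $\delta,\phi$ are arbitrary, $e_{nm}\to0$ in measure. By \eqref{enm}, also $(a_n-a_m)\cdot\nabla w\to0$ in measure.

Take any subsequence along which $a_n\rightharpoonup\bar a$. By Chacon's biting lemma \cite{BaM}, there are a further subsequence and measurable sets increasing to almost all of $\Omega\times Q_T$, on each of which $|u_n|^p+|\nabla u_n|^p$ is equi-integrable. Let $E$ be one of these sets. By Vitali's theorem, $\int_E(a_n-a_m)\cdot\nabla(u_n-u_m)\to0$ as $n,m\to\infty$. Extract again so that $\int_Ea_n\cdot\nabla u_n$ converges. Letting $m\to\infty$ and then $n\to\infty$ shows that its limit is $\int_E\bar a\cdot\nabla u$.

For $\xi\in L^p(E)^d$, Vitali's theorem also gives $a(u_n,\xi)\to a(u,\xi)$ in $L^{p'}(E)^d$. Monotonicity therefore yields $\int_E(\bar a-a(u,\xi))\cdot(\nabla u-\xi)\ge0$. By Minty's argument, $\bar a=a(u,\nabla u)$ on $E$.
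\end{proof}

\subsection{The equation without constraint}
Since our coefficients are random, we include a proof of the following result.

\begin{prop}\label{free}
Under H$_1$--H$_3$ there is a unique $u\in\I$ with $du+\A u\,dt=G(u)\,dW$ and $u(0)=u_0$.
\end{prop}

\begin{proof}
Uniqueness follows from the comparison principle. Moving the $\HH$-part of $f$ into $b$, we may assume $f\in L^{p'}(\Omega_T;V')$. We use Ehrling's inequality $\|w\|\le\delta\|w\|_V+C_\delta\|w\|_X$ for $X=L^1(D)$ and $X=V'$.

\emph{Step 1: stability.} Suppose that $u_n\in\I$ is bounded in energy, that $u_n(0)\to u_0$ in $L^2(\Omega;H)$, and that
\[
du_n+\A u_n\,dt=e_n\,dt+(G(u_n)+g_n)\,dW,\qquad e_n\to0\text{ in }\VV',\quad g_n\to0\text{ in }\LL .
\]
Suppose also either that $b$ and $G$ do not depend on their last variable, or that $\E\sup_t\|u_n(t)\|^4$ is bounded. We claim that a solution exists.

Apply Lemma~\ref{L1} to $\pm(u_n-u_m)$ and use Gronwall's lemma. Letting $n,m\to\infty$ and then $\kappa\to0$, we see that $u_n$ converges to some $u$ in $L^1(\Omega\times Q_T)$. By Ehrling's inequality it converges in $L^1(\Omega_T;H)$. Under either alternative, $b(u_n)\to b(u)$ in $\HH$ and $G(u_n)\to G(u)$ in $\LL$. Lemma~\ref{Lid} now allows us to pass to the weak limit in the equation.

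\emph{Step 2: $b$ and $G$ do not depend on their last variable.} For $M\in C([0,T];V)$, consider the deterministic problem
\begin{equation}\label{det}
y'+A(y+M)=0,\qquad y(0)=0,\qquad y\in\mathcal W=\{y\in L^p(0,T;V):y'\in L^{p'}(0,T;V')\}.
\end{equation}
The operator $y\mapsto A(y+M)$ from $L^p(0,T;V)$ to its dual is bounded, continuous and coercive. It is pseudomonotone along weakly convergent sequences of $\mathcal W$. Indeed, these converge in $L^p(Q_T)$ by the Aubin-Lions lemma, so that Minty's argument applies. By Lions' theorem \cite[Ch.~3, Thm.~1.2]{Lions}, these properties imply that \eqref{det} has a solution. By \eqref{Akappa} it is unique, on every interval $[0,t]$.

The map $M\mapsto y(M)\in\mathcal W$ has a closed graph, so it is Borel \cite[Thm.~14.12]{Ke}. The restriction of $y(M)$ to $[0,t]$ depends only on that of $M$. Now put
\[
M_n=J_{1/n}\Big(u_0+\int_0^\cdot(f+b)\,ds+\int_0^\cdot G\,dW\Big),\qquad u_n=y(M_n)+M_n .
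\]
The process $u_n$ is adapted and solves the equation with data $J_{1/n}u_0$, $J_{1/n}(f+b)$ and $J_{1/n}G$. The energy estimate, localized by stopping times, bounds it in energy. Step 1 applies.

\emph{Step 3: bounded data.} Put
\[
N_t=\|u_0\|^2+\int_0^t\big(\|f\|_{V'}^{p'}+\|b(0)\|^2+\|G(0)\|^2\big)\,ds,
\]
and assume that $N_T\in L^\infty(\Omega)$. Let $\bar u_n(t)=u_n(t-T/n)$ for $t\ge T/n$, and $\bar u_n(t)=0$ otherwise. Using Step 2 on successive intervals, solve
\[
du_n+Au_n\,dt=(f+b(\bar u_n))\,dt+G(\bar u_n)\,dW,\qquad u_n(0)=u_0 .
\]
The energy estimate, with second and fourth moments, bounds $\|u_n\|_\VV$ and $\E\sup_t\|u_n(t)\|^4$. The equation then gives $\E\int_0^T\|u_n-\bar u_n\|_{V'}\,dt\le Cn^{-1/2}$. By Ehrling's inequality and the fourth moment bound, $u_n-\bar u_n\to0$ in $\HH$. Step 1 applies with $e_n=b(\bar u_n)-b(u_n)$ and $g_n=G(\bar u_n)-G(u_n)$.

\emph{Step 4: general data.} Let $\tau_j=\inf\{t:N_t\ge j\}\wedge T$. Step 3 gives solutions $u^j$ for the data
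\[
u_01_{\{\tau_j>0\}},\qquad f1_{[0,\tau_j)},\qquad b-b(0)1_{[\tau_j,T]},\qquad G-G(0)1_{[\tau_j,T]},
\]
and they are bounded in energy. The proof of Lemma~\ref{L1}, stopped at $\tau_j$, shows that $u^i=u^j$ up to time $\tau_j$ on $\{\tau_j>0\}$ for $i>j$. Since $\PP(\tau_j=T)\to1$, the processes $u^j$ converge to a solution. It lies in $\I$ by Fatou's lemma.
\end{proof}

\subsection{Penalization}
Assume that $\psi\le\Psi$ for some $\Psi\in\I$. Then $\psi^+\in\HH$, so the function $b(\lambda)+n(\psi-\lambda)^+$ satisfies H$_3$ with Lipschitz constant $L+n$. By Proposition~\ref{free}, for $n\ge1$ there is a unique $u_n\in\I$ with
\begin{equation}\label{pen}
du_n+\A u_n\,dt=G(u_n)\,dW+\eta_n\,dt,\qquad\eta_n=n(\psi-u_n)^+,\qquad u_n(0)=u_0 .
\end{equation}

\section{Existence of a solution for the obstacle problem}\label{S3}
In this section we assume H$_1$--H$_4$ and $\psi\le\Psi\in\I$. The filtration is arbitrary.

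\subsection{A priori estimates}

\begin{lemma}\label{Lest}
The sequence $(u_n)$ is bounded in energy, and $n\|(\psi-u_n)^+\|_\HH^2\le C$. Almost surely, $u_n(t)\le u_{n+1}(t)$ for all $t$. If $(z,\mu)$ is a supersolution, then $u_n\le z$.
\end{lemma}

\begin{proof}
Since $\eta_n(u_n-\Psi)\le-n|(\psi-u_n)^+|^2$, the bounds follow from the energy estimate for $u_n-\Psi$. The two inequalities follow from the comparison principle. For $w=u_n-u_{n+1}$, the term $e=\eta_n-\eta_{n+1}$ is non-positive on $\{w>0\}$, and $R_t=0$. For $w=u_n-z$, the term $e=\eta_n$ vanishes on $\{w>0\}$, and $R_t\le0$ by Lemma~\ref{Lito}(ii).
\end{proof}

\subsection{Passage to the limit}

\begin{prop}\label{exist}
The sequence $(u_n)$ increases a.e.\ to a process $u$ which, together with a measure $\eta$, is a solution of \eqref{P}. It lies below every supersolution.
\end{prop}

\begin{proof}
\emph{Step 1: the limit is a supersolution.} Let $\hat u(t)=\sup_nu_n(t)$. By Fatou's lemma, $\E\sup_t\|\hat u(t)\|^2<\infty$. Since $u_1\le u_n\le\hat u$, a.s.\ $u_n(t)\to\hat u(t)$ in $H$ for all $t$. Also $u_n\to\hat u$ in $\HH$ and weakly in $\VV$, and $\hat u\ge\psi$ a.e. Lemma~\ref{Lid} gives $\A u_n\rightharpoonup\A\hat u$ in $\VV'$.

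By Mazur's lemma, some finite convex combinations $\sum_{j\ge n}\lambda^n_j\A u_j$ converge strongly in $\VV'$. Along a subsequence we obtain that a.s., for all $t$ and in $V'$,
\begin{equation}\label{K}
\sum_{j\ge n}\lambda_j^n\int_0^t\eta_j\,ds\longrightarrow\hat K(t):=\hat u(t)-u_0+\int_0^t\A\hat u\,ds-\int_0^tG(\hat u)\,dW .
\end{equation}
So $\hat K$ is a non-decreasing family of non-negative distributions. Therefore $\hat u$ has one-sided weak limits in $H$ at every time, and is weakly continuous outside a countable set of times.

Put $u(t)=\hat u(t+)$ for $t<T$, and $u(T)=\hat u(T-)$. Then $u$ is adapted and $u=\hat u$ a.e. Let $\eta$ be the measure that does not charge $\{T\}\times D$ and satisfies $\eta([0,t]\times\cdot\,)=\hat K(t+)$ for $t<T$. Then $(u,\eta)$ is a supersolution. By Lemma~\ref{Lest} it is the least one.

\emph{Step 2: the inequality \eqref{VI}.} Let $v\in\I$ with $v\ge\psi$, and let $S\in\Cc$. Since $\eta_nS'(u_n-v)=0$, Lemma~\ref{Lito} gives
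\begin{align*}
\E\int_DS(u_n(t)-v(t))&+\E\int_0^t\langle\A u_n+F_v,S'(u_n-v)\rangle\,ds\\
&=\E\int_DS(u_0-v(0))+\frac12\E\int_{Q_t}S''(u_n-v)|G(u_n)-\Gamma_v|^2 .
\end{align*}
We have $S'(u_n-v)\to S'(u-v)$ strongly in $\HH$ and weakly in $\VV$. So every term converges, except possibly the one containing $Au_n$. By monotonicity,
\[
\langle Au_n,S'(u_n-v)\rangle\ge\int_DS''(u_n-v)\big[a(u_n,\nabla u)\cdot\nabla(u_n-u)+a(u_n,\nabla u_n)\cdot\nabla(u-v)\big].
\]
By dominated convergence, $S''(u_n-v)a(u_n,\nabla u)$ converges strongly in $L^{p'}(\Omega\times Q_T)^d$, and $S''(u_n-v)\nabla(u-v)$ converges strongly in $L^p(\Omega\times Q_T)^d$. By Lemma~\ref{Lid}, the integral of the right-hand side over $\Omega\times(0,t)$ tends to $\E\int_0^t\langle Au,S'(u-v)\rangle\,ds$.

This proves \eqref{VI} on $[0,t]$, with $\hat u(t)$ in the first term. Let $t\uparrow T$, and use Fatou's lemma and the weak lower semicontinuity of $w\mapsto\int_DS(w)$.
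\end{proof}

\begin{lemma}\label{Lcontr}
The solutions constructed in Proposition~\ref{exist} satisfy the inequality of Theorem~\ref{T3}.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L1} to $w=u_n^1-u_n^2$, with $e=f^1-f^2+\eta_n^1-\eta_n^2$. On $\{w>0\}$ we have $\eta^1_n\le\eta_n^2$, and elsewhere $\eta_n^1\ge\eta_n^2$. Hence
\[
\langle e,S'_\kappa(w)\rangle\le\int_D\gamma-\int_D(\eta_n^2-\eta_n^1)^+S_\kappa'(w),\qquad (\eta_n^2-\eta_n^1)^+S_\kappa'(w)\xrightarrow[\kappa\to0]{}(\eta_n^2-\eta_n^1)^+ .
\]
Gronwall's lemma gives the inequality for $(u_n^i,\eta_n^i)$.

In \eqref{K} we may use the same weights for $i=1,2$. Then, a.s., the convex combinations of $\eta^i_j$ converge to $\eta^i$ in the sense of distributions on $(-\infty,T)\times D$. The mass of the positive part of a measure on an open set is convex, and lower semicontinuous for this convergence. By Fatou's lemma, the inequality holds with $\hat u^i(t)$ and $[0,t)\times D$. It remains to take right limits in $t$, or the left limit at $T$.
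\end{proof}

Theorem~\ref{T3} thus follows from the uniqueness statements proved in the next two sections.

\section{Uniqueness and Lewy-Stampacchia's inequalities in the ``regular case''}\label{S4}
Here we assume H$_1$--H$_4$ and H$_6$. For a supersolution $(u,\eta)$ we put $w=u-\psi$ and $\Sigma=G(u)-\Gamma$. Since $h=-\A\psi-Y$,
\begin{equation}\label{weq}
dw=(h-\A u+\A\psi)\,dt+\Sigma\,dW+d\eta .
\end{equation}
By the weak regularity of the paths and $u_0\ge\psi(0)$, a.s.\ $0\le w(t-)\le w(t)$ for all $t\in[0,T]$.

\begin{proof}[Proof of Theorem~\ref{T2}]
Existence is Proposition~\ref{exist} with $\Psi=\psi$. Put $S_*(r)=r^2/2$. For $(S_*,1;w)$, the integrand in \eqref{R} is
\begin{equation}\label{Pi}
\Pi_\eps(s)=\tfrac12J_\eps^*J_\eps\big(w(s)+w(s-)\big)\ge0 .
\end{equation}
So $R_t(S_*;w)$ is non-negative and non-decreasing in $t$. Condition (b) reads $\E R_T(S_*;w)\le0$.

(a)$\Rightarrow$(b). Take $S_j\in\Cc$ with $S_j''\uparrow1_{(0,\infty)}$. Since $\nabla w=0$ a.e.\ on $\{w=0\}$, we have $S_j'(w)\to w$ in $\VV$. By \eqref{VI} with $v=\psi$,
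\[
0\ge\lim_j\E R_T(S_j;w)=\E R_T(S_*;w)+\frac12\E\int_{Q_T}1_{\{w=0\}}|\Sigma|^2 .
\]
Both terms on the right are non-negative. This gives (b), and also
\begin{equation}\label{stamp}
\Sigma=0\quad\text{a.e.\ on }\{w=0\}.
\end{equation}

(b)$\Rightarrow$(c). By Lemma~\ref{Lito},
\begin{equation}\label{Pi0}
\E\int_{[0,T]\times D}\Pi_\eps\,d\eta\to0 .
\end{equation}
The function $\rho*\rho$ is bounded below on the unit ball by a positive constant. So \eqref{Pi} gives $\Pi_\eps\ge c\,m_\eps w$ on $[0,T]\times K$ for small $\eps$, and (c) follows.

(c)$\Rightarrow$(d). Let $(z,\mu)$ be any supersolution, and let $0\le\phi\in C_c^\infty(D)$. Since $z\ge\psi$, both $(u-z)(s)$ and $(u-z)(s-)$ are at most $w(s)$. Moreover $0\le S_\kappa'(r)\le\min(1,C_\kappa r^+)$. Hence the integrand in \eqref{R} for $(S_\kappa,\phi;u-z)$ satisfies
\[
0\le\Pi_\eps\le C_{\kappa,\phi}\,1_K\min(1,m_{2\eps}w)
\]
for some compact $K\subset D$ and all small $\eps$. The contribution of $-\mu$ to \eqref{R} is non-positive. That of $\eta$ tends to $0$ in $L^1(\Omega)$, by (c) and dominated convergence. So $\E R_t(S_\kappa,\phi;u-z)\le0$.

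Take $\phi=\chi_\eps$ and let $\eps\to0$. Since $\chi_\eps S'_\kappa(u-z)\to S'_\kappa(u-z)$ in $\VV$, we get $\E R_t(S_\kappa;u-z)\le0$. The comparison principle gives $u\le z$.

(d)$\Rightarrow$(a). The least supersolution is the solution of Proposition~\ref{exist}.

By (d) the process $u$ is unique, and the equation determines $\eta$.

It remains to prove continuity. The jump $\Delta w(s)=w(s)-w(s-)$ is the density of $\eta(\{s\}\times\cdot\,)$. By \eqref{Pi},
\[
\int_{[0,T]\times D}\Pi_\eps\,d\eta\ge\frac12\sum_s\|J_\eps\Delta w(s)\|^2 .
\]
So \eqref{Pi0} and Fatou's lemma show that a.s.\ $w$ has no jumps. Thus $w$ is weakly continuous and $u(0)=u_0$.

In the mollified identity for $\frac12\|J_\eps w(t)\|^2$ from the proof of Lemma~\ref{Lito}, the drift, It\^o and martingale terms converge in $L^1(\Omega)$ uniformly in $t$. By \eqref{Pi0}, the measure term tends to $0$ in the same sense. Hence a.s.\ $R_t(S_*;w)=0$ for all $t$ simultaneously, and $t\mapsto\|w(t)\|^2$ is continuous. Together with weak continuity, this gives continuity in $H$.
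\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
(i) Let $\Theta_\delta(r)=\int_0^r\theta_\delta$. Then $S(r)=r-\Theta_\delta(r)$ belongs to $\Cc$. By \eqref{VI} and Lemma~\ref{Lito}(i), $R_t(S,\phi;w)=0$. For the identity function, $R_t$ equals $\int_{[0,t]\times D}\phi\,d\eta$. Since $R_t$ is linear in $S$, this integral equals $R_t(\Theta_\delta,\phi;w)$. By \eqref{weq},
\begin{align*}
\int_{[0,t]\times D}\phi\,d\eta={}&\frac12\Lambda_t^\delta-\mathcal E_t^\delta-\int_0^t\langle h,\phi\theta_\delta(w)\rangle\,dr\\
&+\int_D\phi\,\big(\Theta_\delta(w(t))-\Theta_\delta(w(0))\big)-\int_0^t(\phi\theta_\delta(w),\Sigma\,dW)\\
&+\int_{Q_t}\theta_\delta(w)\big[(a(u,\nabla u)-a(\psi,\nabla\psi))\cdot\nabla\phi-\phi\,(b(u)-b(\psi))\big]\\
&-\int_{Q_t}\phi\,|\theta_\delta'(w)|\,(a(u,\nabla\psi)-a(\psi,\nabla\psi))\cdot\nabla w .
\end{align*}
The last three lines tend to $0$ in $L^1(\Omega)$. Indeed, $0\le\Theta_\delta(w)\le\delta$ and $\theta_\delta(w)\to1_{\{w=0\}}$. Almost everywhere on $\{w=0\}$ we have $u=\psi$, $\nabla u=\nabla\psi$ and, by \eqref{stamp}, $\Sigma=0$. Finally, the last integrand is bounded by $C1_{\{0<w<\delta\}}(|\nabla\psi|^{p-1}+l)|\nabla w|$. This proves \eqref{tanaka}.

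If $h$ is in the order dual, then $-\langle h,\phi\theta_\delta(w)\rangle\le\langle h^-,\phi\rangle$. Also $\mathcal E^\delta_t\ge\mathcal E^\delta_s$. Passing to a sequence $\delta\to0$ along which \eqref{tanaka} holds a.s.\ at $s$ and $t$, we obtain \eqref{LSgen}.

(ii) On $\{w=0\}$ we have $\Sigma=\Sigma_0$, so the first claim is \eqref{stamp}. By Theorem~\ref{T2}(c), there is a sequence $\eps_j\to0$ such that $\eta$ is a.s.\ carried by $\mathcal Z=\{m_{\eps_j}w\to0\}$. By Lebesgue's differentiation theorem, $\mathcal Z$ and $\{w=0\}$ differ by a Lebesgue null set. Hence $\mathcal Z\cap\{\Sigma_0\ne0\}$ is Lebesgue null, and it carries the restriction of $\eta$.

(iii) If $\Sigma_0=0$, then $|\Sigma|\le Lw$, so $\Lambda_T^\delta\le C\delta$. Then \eqref{LSgen}, applied to countably many $s,t,\phi$, gives \eqref{LS}.

For the converse, choose $f=Y+A\psi-b(\psi)-N$, so that $h\equiv-N$. The identity $\E R_t(S_*;w)=0$ reads
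\[
\frac12\E\|w(t)\|^2+\E\int_0^t\langle\A u-\A\psi,w\rangle\,ds+N\,\E\int_{Q_t}w=\frac12\E\|w(0)\|^2+\frac12\E\int_{Q_t}|\Sigma|^2 .
\]
The source $f$ cancels in $\A u-\A\psi$, and $w\ge0$. So \eqref{coer} and Gronwall's lemma bound $\|w\|_\VV$ and $\E\|w(T)\|^2$ independently of $N$. Testing \eqref{weq} with $\phi$ now gives
\[
\E\Big(N\int_{Q_T}\phi-\int_{[0,T]\times D}\phi\,d\eta\Big)\le C_\phi ,
\]
with $C_\phi$ independent of $N$. Suppose that \eqref{LS} holds, that is, $\eta\le N\,dt\,dx$. By (ii), $\eta$ then vanishes on $\{\Sigma_0\ne0\}$. Therefore $N\,\E\int_{Q_T}\phi\,1_{\{\Sigma_0\ne0\}}\le C_\phi$. If $\{\Sigma_0\ne0\}$ has positive measure, this is false for a suitable $\phi$ and all large $N$.
\end{proof}

\section{Well-posedness (general case)}\label{S5}
We now assume H$_1$--H$_5$. Let $By=-\Div(|\nabla y|^{p-2}\nabla y)$, and write $\|\cdot\|_p$ for the norm of $L^p(\Omega\times Q_T)$.

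\begin{lemma}\label{back}
Let $z\in\VV$, $F\in\VV'$, $\xi\in L^2(\Omega,\F_T;H)$ and $k\ge1$. There is $v\in\I$ with $v(T)=\xi$ and $F_v=F+k(v-z)+B(v-z)$.
\end{lemma}

\begin{proof}
For $\nu>0$ and $y\in H$, put $\tilde y=(I+\nu B)^{-1}y\in V$. Then $\|\tilde y\|\le\|y\|$, and the Yosida approximation $y\mapsto B\tilde y=(y-\tilde y)/\nu$ is Lipschitz on $H$. Choose $F^\nu\in\HH$ with $F^\nu\to F$ in $\VV'$ and $\nu\|F^\nu\|_\HH^2\to0$ as $\nu\to0$. The equation
\[
v^\nu(t)=\E\Big[\xi-\int_t^T(F^\nu+ky^\nu+B\tilde y^\nu)\,ds\ \Big|\ \F_t\Big],\qquad y^\nu=v^\nu-z,
\]
has a solution in $\HH$, by the contraction principle in an exponentially weighted norm. By H$_5$, there is $\Gamma^\nu\in\LL$ with $dv^\nu=(F^\nu+ky^\nu+B\tilde y^\nu)\,dt+\Gamma^\nu dW$. It\^o's formula in $H$ and the identity $y^\nu=\tilde y^\nu+\nu B\tilde y^\nu$ give
\begin{equation}\label{Yos}
\begin{aligned}
&\tfrac12\E\|v^\nu(0)\|^2+\tfrac12\|\Gamma^\nu\|_\LL^2+k\|y^\nu\|_\HH^2+\|\nabla\tilde y^\nu\|_p^p+\nu\|B\tilde y^\nu\|_\HH^2\\
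&\qquad=\tfrac12\E\|\xi\|^2-\dual{F^\nu}{\tilde y^\nu+z}-\nu(F^\nu,B\tilde y^\nu)_\HH-\dual{ky^\nu+B\tilde y^\nu}{z}.
\end{aligned}
\end{equation}
By Young's inequality the left-hand side is bounded. In particular $y^\nu-\tilde y^\nu\to0$ in $\HH$. Along a subsequence, $\tilde y^\nu\rightharpoonup y$ in $\VV$, $B\tilde y^\nu\rightharpoonup\zeta$ in $\VV'$, and $v^\nu(0)$ and $\Gamma^\nu$ converge weakly. Hence $v=y+z$ belongs to $\I$, with $F_v=F+ky+\zeta$ and $v(T)=\xi$.

By It\^o's formula for $\|v\|^2$, the limit of the right-hand side of \eqref{Yos} equals
\[
\tfrac12\E\|v(0)\|^2+\tfrac12\|\Gamma_v\|_\LL^2+k\|y\|_\HH^2+\dual{\zeta}{y}.
\]
Weak lower semicontinuity of the norms gives $\limsup\dual{B\tilde y^\nu}{\tilde y^\nu}\le\dual{\zeta}{y}$. By Minty's argument, $\zeta=By$.
\end{proof}

\begin{prop}[Approximation from above]\label{approx}
Let $(z,\mu)$ be a supersolution. There are $v_k\in\I$ with $v_k\ge z$, $v_k(0)\ge u_0$ and
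\[
dv_k=(-\A z+\pi_k+r_k)\,dt+\Gamma_k\,dW,\qquad0\le\pi_k\in\HH,
\]
such that $v_k\to z$ in $\VV$, $r_k\to0$ in $\VV'$ and $\Gamma_k\to G(z)$ in $\LL$.
\end{prop}

\begin{proof}
Let $v$ be given by Lemma~\ref{back} with $F=-\A z$ and $\xi=z(T)$. Put $y=y_k=v-z$ and $Z=Z_k=\Gamma_v-G(z)$. Then
\begin{equation}\label{y}
dy=(ky+By)\,dt+Z\,dW-d\mu,\qquad y(T)=0,\qquad y(0-)=v(0)-u_0 .
\end{equation}

\emph{Step 1: $y\ge0$.} The process $w=-y$ satisfies $dw=(kw+Bw)\,dt-Z\,dW+d\mu$. Let $S\in\Cc$ be positive on $(0,\infty)$, and let $t\in[0,T]$ or $t=0-$, with $R_{0-}=0$. By Lemma~\ref{Lito}(i), $R_T(S;w)\ge R_t(S;w)$. Since $w(T)=0$, taking expectations gives
\[
\E\int_DS(w(t))+\E\int_t^T\!\!\int_D\Big(kwS'(w)+S''(w)|\nabla w|^p+\frac12S''(w)|Z|^2\Big)\le0 .
\]
All the integrands are non-negative. So $y\ge0$ and $v(0)\ge u_0$.

\emph{Step 2: bounds independent of $k$.} Let $u^\circ$ be the solution from Proposition~\ref{free}. By Lemma~\ref{Lito}(ii) and the comparison principle, $\bar z=z-u^\circ\ge0$. It\^o's formula for $v-u^\circ=y+\bar z\in\I$ gives
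\[
\tfrac12\|\Gamma_v-G(u^\circ)\|_\LL^2+\dual{\A u^\circ-\A z+ky+By}{y+\bar z}\le\tfrac12\E\|\bar z(T)\|^2 .
\]
The term $k(y,\bar z)_\HH$ is non-negative and can be dropped. By Young's inequality,
\begin{equation}\label{ybound}
k\|y_k\|_\HH^2+\|\nabla y_k\|_p^p+\|Z_k\|_\LL^2\le C\qquad\text{for all }k\ge1 .
\end{equation}
In particular $y_k\to0$ in $\HH$ and weakly in $\VV$.

\emph{Step 3: convergence in measure.} Let $0\le\phi\in C_c^\infty(D)$. By Lemma~\ref{Lito}(iii),
\[
\E R_T(\widehat T_\delta,\phi;y)\ge-2\delta\,\E\int\phi\,d\mu .
\]
We expand the left-hand side using \eqref{y}. Since $y(T)=0$, $\widehat T_\delta\ge0$ and $yT_\delta(y)\ge0$, we obtain
\[
\E\int_{Q_T}\phi\,T_\delta'(y)\Big(|\nabla y|^p+\frac12|Z|^2\Big)\le2\delta\,\E\int\phi\,d\mu+2\delta\,\E\int_{Q_T}|\nabla y|^{p-1}|\nabla\phi|\le C_\phi\delta ,
\]
with $C_\phi$ independent of $k$. The measure of $\{y_k>\delta\}$ tends to $0$, and $\delta,\phi$ are arbitrary. Therefore $\nabla y_k\to0$ and $Z_k\to0$ in measure on $\Omega\times Q_T$.

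\emph{Step 4: convex combinations.} By Step 3 and \eqref{ybound}, $|\nabla y_k|^{p-2}\nabla y_k\rightharpoonup0$ in $L^{p'}$ and $Z_k\rightharpoonup0$ in $\LL$. Thus
\[
(y_k,By_k,Z_k)\rightharpoonup0\qquad\text{in }\VV\times\VV'\times\LL .
\]
By Mazur's lemma there are finite convex combinations $\sum_j\lambda^k_j(y_j,By_j,Z_j)$ that converge to $0$ strongly. The processes
\[
v_k=z+\sum_j\lambda_j^ky_j,\qquad\pi_k=\sum_j\lambda_j^k\,j\,y_j,\qquad r_k=\sum_j\lambda^k_jBy_j,\qquad\Gamma_k=G(z)+\sum_j\lambda_j^kZ_j
\]
have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Proposition~\ref{exist} gives (a)$\Rightarrow$(c), and (c)$\Rightarrow$(b) is trivial. For (b)$\Rightarrow$(a), take $\Psi=v_1$ in Proposition~\ref{approx}.

Now let $(u,\eta)$ be any solution and $(z,\mu)$ any supersolution. We show that $u\le z$. The processes $v_k$ of Proposition~\ref{approx} lie above $\psi$, so they are admissible in \eqref{VI}. By Lemma~\ref{Lito}(i), $R_t(S;u-v_k)=0$ for all $t$ and all $S\in\Cc$. Since $v_k(0)\ge u_0$ and $\pi_kS'(u-v_k)\ge0$, this gives
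\[
\E\int_DS(u(t)-v_k(t))+\E\int_0^t\langle\A u-\A z+r_k,S'(u-v_k)\rangle\,ds\le\frac12\E\int_{Q_t}S''(u-v_k)\,|G(u)-\Gamma_k|^2 .
\]
Along a subsequence, $v_k(t)\to z(t)$ in $L^2(\Omega;H)$ for a.e.\ $t$. The strong convergences of Proposition~\ref{approx} allow us to pass to the limit in every term. The result is
\[
\E R_t(S;u-z)\le0\qquad\text{for a.e.\ }t\text{ and all }S\in\Cc .
\]
By the comparison principle, a.s.\ $u(t)\le z(t)$ for all $t$.

Hence every solution is the least supersolution, and so coincides with the one constructed in Proposition~\ref{exist}. The equation then determines $\eta$.
\end{proof}

\begin{remark}
Assumption H$_5$ is used only in Lemma~\ref{back}, but it cannot simply be dropped from Theorem~\ref{T1}. Enlarge the Brownian filtration by an independent exponential time $\tau$. Take $A=-\Delta$ and $\psi=\phi1_{\{t>\tau\}}$, where $0\le\phi\in C_c^\infty(D)$ is not zero, and let all other data vanish. Up to time $\tau$, an It\^o process coincides with a continuous process independent of $\tau$. So every It\^o process above $\psi$ is above $\phi$ at all times. The solution for the obstacle $\phi$ is then also a solution for $\psi$, whereas the least supersolution vanishes before $\tau$. For an arbitrary filtration and $\psi\le\Psi\in\I$, Section~\ref{S3} still provides the least supersolution and the inequality of Theorem~\ref{T3} for it.
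\end{remark}

\end{document}
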